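\documentclass[a4paper,reqno]{amsart}
\usepackage{amscd,amssymb,amsmath,amsthm}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Per}{\mathbf{P}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tg}{\tilde{g}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Wieler solenoids via local symmetries]{Wieler solenoids via local symmetries: expansiveness, Cuntz-Pimsner models, and $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

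\begin{abstract}
The stable algebra of a Wieler solenoid is a stationary inductive limit of a Fell algebra, and the spectrum of that Fell algebra carries a natural self-map. Deeley, Ery\"uzl\"u, Goffeng and Yashinski proved that this map is an expansive, surjective local homeomorphism of a compact, locally Hausdorff space, that its inverse limit is the original solenoid, and that the $K$-theory of both Ruelle algebras fits into exact sequences governed by its wrong way map. We give a short proof that starts from Wieler's axioms and assumes none of the earlier structure theory of the stable algebra. The dynamical part follows from one local fact: the bracket of the Smale space gives local symmetries of the projection onto the pre-solenoid. We also show that their theorem on full elements of the Fell algebra follows from compactness of the spectrum, with no appeal to expansiveness.
\end{abstract}

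\maketitle

\section*{Introduction}

Williams \cite{Wil} described expanding attractors as stationary inverse limits, and Wieler \cite{Wie} extended this description to all irreducible Smale spaces with totally disconnected stable sets. Such a Smale space $(X,\varphi)$ is the inverse limit of a map $g:Y\to Y$ that satisfies two metric axioms but need not be open or locally injective. Deeley and Yashinski \cite{DeeYas} used $(Y,g)$ to write the stable algebra of $(X,\varphi)$ as a stationary inductive limit of a Fell algebra. The spectrum $\tY=X^u(\Per)/{\sim_0}$ of this algebra is often non-Hausdorff, and $g$ lifts to a map $\tg:\tY\to\tY$.

The system $(\tY,\tg)$ is the subject of the paper \cite{DEGY} of Deeley, Ery\"uzl\"u, Goffeng and Yashinski. Their main theorem has a dynamical half and a $K$-theoretic half. The first says that $\tg$ is a forward orbit expansive, surjective local homeomorphism of a compact, locally Hausdorff space, with inverse limit $(X,\varphi)$ \cite[Theorems 3.10 and 3.11]{DEGY}. The second places the $K$-theory of the stable and unstable Ruelle algebras in six term exact sequences with the $K$-theory and $K$-homology of $\tY$ \cite[Theorems 6.23 and 6.24]{DEGY}. We prove these statements as Theorems \ref{expansive}, \ref{conjugacy} and \ref{sixterm}. The only earlier proof known to us is that of \cite{DEGY}, and we compare with it in three areas.\\

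\emph{The non-Hausdorff dynamical system.} The proof in \cite{DEGY} starts from the main results of \cite{DeeYas}: the inductive limit decomposition, compactness of $\tY$, the local homeomorphism property, and a lemma on the fibers of $\tY\to Y$. It then obtains expansiveness by lifting points to local unstable sets and estimating how their orbits separate. We assume none of these results. We view $\sim_0$ as the orbit relation of the pseudogroup of local symmetries of the projection $X^u(\Per)\to Y$, in the spirit of the local conjugacies of Ruelle \cite{Rue} and Thomsen \cite{Tho}. The local homeomorphism property is then formal, and the other three results follow in a few lines each from the single relation $x\sim_0[x,y]$. For expansiveness, any fine cover by sets on which a certain locally injective map is injective will do. See Sections \ref{secrelation} and \ref{secdynamics}.\\

\emph{Full projections and Cuntz-Pimsner models.} In \cite{DEGY} the stable Ruelle algebra is identified with a Cuntz-Pimsner algebra by computing the core, extending scalars and passing through a generalized crossed product. In Section \ref{seccp} we instead write down a covariant representation, by a standard device going back to Cuntz \cite{Cun}. The unital version of the model needs a full projection. The dynamical argument for fullness, which occupies \cite[Section 4]{DEGY}, is replaced in Section \ref{secfull} by one paragraph about ideals, based on an observation of Tikuisis \cite{Tik}. The main theorem does not depend on Section \ref{secfull}.\\

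\emph{The wrong way map and $K$-theory.} The wrong way map is treated in \cite{DEGY} within a calculus of groupoid correspondences. In Section \ref{seck} we read it off from a $2\times 2$ matrix algebra. The final step is the same as in \cite{DEGY}: it applies Pimsner's exact sequences \cite{Pim} and Kaminker-Putnam-Whittaker duality \cite{KPW}, the two general theorems that define the maps in the statement.\\

Section \ref{secprel} collects the background. We do not revisit the parts of \cite{DEGY} that the main theorem does not need, such as right way functoriality and KMS weights. Throughout, compact spaces need not be Hausdorff, and ideals are closed and two-sided.

\section{Preliminaries}\label{secprel}

This section fixes notation and states the general results on which the proof rests.

\subsection{Smale spaces and their algebras}
References for this subsection are \cite{Put,PutSpi}. A Smale space is a compact metric space $(X,d)$ with a homeomorphism $\varphi$, constants $\epsilon_X>0$ and $0<\lambda<1$, and a continuous bracket $[x,y]\in X$ defined for $d(x,y)\le\epsilon_X$. Whenever both sides are defined,
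\[
[x,x]=x,\qquad [x,[y,z]]=[x,z],\qquad [[x,y],z]=[x,z],\qquad \varphi[x,y]=[\varphi x,\varphi y].
\]
Moreover $d(\varphi x,\varphi y)\le\lambda d(x,y)$ if $[x,y]=y$, and $d(\varphi^{-1}x,\varphi^{-1}y)\le\lambda d(x,y)$ if $[x,y]=x$. Both estimates can be iterated. For $0<\epsilon\le\epsilon_X$ put
\begin{align*}
X^s(x,\epsilon)&=\{y : d(x,y)<\epsilon,\ [x,y]=y\},\\
X^u(x,\epsilon)&=\{y : d(x,y)<\epsilon,\ [y,x]=y\},\\
D(x)&=\{y : d(x,y)\le\epsilon_X,\ [y,x]=y\}.
\end{align*}
The set $D(x)$ is compact. We write $x\sim_s y$ if $d(\varphi^nx,\varphi^ny)\to0$ as $n\to+\infty$, and $x\sim_u y$ if this holds as $n\to-\infty$.

Fix a non-empty, finite, $\varphi$-invariant set $\Per\subseteq X$ and let
\[
W=X^u(\Per)=\{x\in X: x\sim_u p\text{ for some }p\in\Per\}.
\]
This set has a second countable, locally compact, Hausdorff topology in which the sets $X^u(x,\epsilon)$ form a base of open neighborhoods of $x$. The inclusion $W\to X$ is continuous, the two topologies agree on $D(x)$ for every $x\in W$, and $\varphi$ is a homeomorphism of $W$. If $(X,\varphi)$ is irreducible, then $W$ is dense in $X$.

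The stable groupoid $G^s(\Per)=\{(x,y)\in W\times W:x\sim_s y\}$ is \'etale, Hausdorff, second countable and amenable. Its topology is described as follows. If $(x,y)\in G^s(\Per)$ and $n$ is any sufficiently large integer, then
\begin{equation}\label{holonomy}
h(z)=\varphi^{-n}[\varphi^nz,\varphi^nx]
\end{equation}
defines a homeomorphism between neighborhoods of $y$ and $x=h(y)$ in $W$. The graphs $\{(h(z),z):z\in V\}$, for small open $V\ni y$, form a neighborhood base at $(x,y)$.

The stable algebra $S=C^*(G^s(\Per))$ has the automorphism $\alpha$ given by $\alpha(f)(x,y)=f(\varphi^{-1}x,\varphi^{-1}y)$. The stable Ruelle algebra is $R^s=S\rtimes_\alpha\Z$, and the unstable Ruelle algebra $R^u$ is the stable Ruelle algebra of $(X,\varphi^{-1})$. In the irreducible case their Morita equivalence classes do not depend on $\Per$, and \cite[Theorem 1.1]{KPW} provides duality isomorphisms
\begin{equation}\label{duality}
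K^{i+1}(R^s)\cong K_i(R^u).
\end{equation}

\subsection{Wieler solenoids}
Let $g$ be a continuous surjection of a compact metric space $(Y,d_Y)$. Wieler's axioms ask for $\beta>0$, an integer $K\ge1$ and $0<\gamma<1$ such that
\begin{description}
\item[Axiom 1] $d_Y(g^Ky,g^Ky')\le\gamma^Kd_Y(g^{2K}y,g^{2K}y')$ whenever $d_Y(y,y')\le\beta$;
\item[Axiom 2] $g^K(B(g^Ky,\epsilon))\subseteq g^{2K}(B(y,\gamma\epsilon))$ for $y\in Y$ and $0<\epsilon\le\beta$.
\end{description}
The associated Wieler solenoid is
\[
X=\{(x_0,x_1,\dots)\in Y^\N: g(x_{n+1})=x_n\},\qquad \varphi(x_0,x_1,\dots)=(g(x_0),x_0,x_1,\dots).
\]
By \cite[Theorem A]{Wie} it is a Smale space, for a metric $d$ that induces the product topology and satisfies $d_Y(x_0,y_0)\le d(x,y)$. We may assume $\epsilon_X\le\beta/2$. From now on $(X,\varphi)$ is a Wieler solenoid, and $\pi:X\to Y$ is the surjection $\pi(x)=x_0$. Thus $\pi\varphi=g\pi$.

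\subsection{Hausdorff resolutions}\label{subsecres}
A Hausdorff resolution of a space $\tilde Z$ is a surjective local homeomorphism $\psi:Z\to\tilde Z$ with $Z$ locally compact, Hausdorff and, for us, second countable. With the topology inherited from $Z\times Z$, the relation
\[
R(\psi)=\{(x,y):\psi(x)=\psi(y)\}
\]
is an amenable \'etale groupoid. Near $(x,y)$ it is the graph of the locally defined homeomorphism $h$ with $h(y)=x$ and $\psi h=\psi$. The algebra $C^*(R(\psi))$ is a separable Fell algebra with spectrum $\tilde Z$ \cite[Corollary 5.4]{CHR}. In particular it is nuclear.

If $\psi_1$ and $\psi_2$ resolve the same space, then so does $\psi_1\sqcup\psi_2$, and the algebras $C^*(R(\psi_i))$ are complementary full corners of $C^*(R(\psi_1\sqcup\psi_2))$. The off-diagonal corner is a completion of $C_c(\{(x,y):\psi_1(x)=\psi_2(y)\})$. It is the \emph{canonical Morita equivalence} between the two algebras \cite{MRW}.

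\subsection{Cuntz-Pimsner algebras}
Let $E$ be a $C^*$-correspondence over $A$ whose left action is an injective map $\ell:A\to\mathbb K(E)$. A representation of $E$ in a $C^*$-algebra $B$ is a $*$-homomorphism $\rho:A\to B$ together with a linear map $t:E\to B$ such that $t(\xi)^*t(\zeta)=\rho\langle\xi,\zeta\rangle$ and $\rho(a)t(\xi)=t(\ell(a)\xi)$. It induces a $*$-homomorphism $t^{(1)}:\mathbb K(E)\to B$ sending the rank one operator $\theta_{\xi,\zeta}$ to $t(\xi)t(\zeta)^*$, and it is covariant if $t^{(1)}\ell=\rho$. The algebra $O_E$ is universal for covariant representations. We use two standard theorems.

\begin{thm}[{\cite[Theorem 6.4]{Kat}}]\label{giut}
Let $(\rho,t)$ be a covariant representation with $\rho$ injective. If a circle action on $B$ fixes $\rho(A)$ pointwise and acts on $t(E)$ by scalar multiplication, then the induced map $O_E\to B$ is injective.
\end{thm}

\begin{thm}[{\cite[Theorem 4.9]{Pim}}]\label{pimsner}
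Suppose also that $A$ is separable and nuclear and that $E$ is full and countably generated. Let $j:A\to O_E$ be the inclusion and $\partial\in KK_1(O_E,A)$ the class of the Toeplitz extension. Kasparov products with $1-[E]$, $[j]$ and $\partial$ give cyclic exact sequences
\begin{gather*}
\cdots\to K_i(A)\xrightarrow{1-[E]}K_i(A)\xrightarrow{j}K_i(O_E)\xrightarrow{\partial}K_{i+1}(A)\to\cdots,\\
\cdots\to K^i(A)\xrightarrow{1-[E]}K^i(A)\xrightarrow{\partial}K^{i+1}(O_E)\xrightarrow{j}K^{i+1}(A)\to\cdots.
\end{gather*}
\end{thm}

\section{The Fell algebra of a Wieler solenoid}\label{secrelation}

The aim of this section is the relation $x\sim_0[x,y]$ of Lemma \ref{key}. From it we recover the results of \cite{DeeYas} that are taken as given in \cite{DEGY}.

\subsection{Local symmetries}
The first lemma is our only direct use of Wieler's axioms. The same iteration appears in \cite[Section 2.2]{DeeYas}.

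\begin{lemma}\label{merge}
If $d_Y(g^ny,g^ny')\le\beta$ for all $n\ge0$, then $g^Ky=g^Ky'$.
\end{lemma}

\begin{proof}
The numbers $d_m=d_Y(g^{mK}y,g^{mK}y')$ are at most $\beta$, and Axiom 1 gives $d_m\le\gamma^Kd_{m+1}$ for $m\ge1$. Hence $d_1\le\gamma^{mK}\beta$ for every $m$.
\end{proof}

\begin{lemma}\label{local}
\begin{enumerate}
\item The map $\pi$ is injective, and hence an embedding, on each of the compact sets $D(x)$.
\item There is $0<\eta\le\epsilon_X$ such that $d(x,y)\le\eta$ implies
\[
[x,y]\in X^s(x,\epsilon_X)\cap X^u(y,\epsilon_X)\quad\text{and}\quad\pi[x,y]=\pi(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $y,z\in D(x)$ and $n\ge0$ we have $d_Y(y_n,z_n)\le d(\varphi^{-n}y,\varphi^{-n}z)\le2\epsilon_X\le\beta$. If $y_0=z_0$, then Lemma \ref{merge} applies to $y_{n+K}$ and $z_{n+K}$ and gives $y_n=z_n$.

(2) Choose $0<\epsilon\le\epsilon_X$ so that $d(x,w)<\epsilon$ implies $d_Y(x_K,w_K)\le\beta$. By uniform continuity of the bracket, there is $\eta$ such that $d(x,y)\le\eta$ implies $w=[x,y]\in X^s(x,\epsilon)\cap X^u(y,\epsilon)$. For all $n\ge0$ we then have $d(\varphi^nx,\varphi^nw)<\epsilon$, so $d_Y(g^nx_K,g^nw_K)\le\beta$. Lemma \ref{merge} gives $x_0=w_0$.
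\end{proof}

\begin{definition}\label{defsim}
A \emph{local symmetry} is a homeomorphism $h$ between open subsets of $W$ such that $\pi h=\pi$. For $x,y\in W$ we write $x\sim_0y$ if some local symmetry takes $x$ to $y$.
\end{definition}

Identity maps, inverses and composites of local symmetries are local symmetries, so $\sim_0$ is an equivalence relation.

\begin{remark}
This is the relation of \cite{DeeYas,DEGY}. There a constant $0<\epsilon_Y<\epsilon_X$ is fixed, and one requires that $x_0=y_0$ and that $\pi(X^u(x,\delta))=\pi(U)$ for some $0<\delta<\epsilon_Y$ and some open $U\subseteq X^u(y,\epsilon_Y)$. Given such data, Lemma \ref{local}(1) shows that $y\in U$ and that $(\pi|_U)^{-1}\pi:X^u(x,\delta)\to U$ is a local symmetry taking $x$ to $y$. Conversely, given $h$, take $U=h(X^u(x,\delta))$ with $\delta$ small.
\end{remark}

\begin{example}
For the $aab/ab$-solenoid of \cite{DeeYas}, $Y$ is a wedge of two circles $a$ and $b$, and $W$ is a line tiled by intervals that $\pi$ wraps around them. A local symmetry joins two vertices exactly when they have the same type of tile on the left and the same type on the right. So there are three classes over the wedge point, namely $aa$, $ab$ and $ba$.
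\end{example}

\begin{lemma}\label{key}
If $x,y\in W$ and $d(x,y)<\eta$, then $x\sim_0[x,y]$. If also $x_0=y_0$, then $x\sim_0y$.
\end{lemma}

\begin{proof}
Put $w=[x,y]$, so that $[w,x]=x$. The map $z\mapsto[z,y]$ sends a neighborhood of $x$ in $W$ continuously into $D(y)$, and $z\mapsto[z,x]$ sends a neighborhood of $w$ continuously into $D(x)$. Near $x$ we have $[[z,y],x]=[z,x]=z$. Near $w\in X^u(y,\epsilon_X)$ we have $[[z,x],y]=[z,y]=z$. So $z\mapsto[z,y]$ is a homeomorphism between open neighborhoods of $x$ and $w$, and near $x$ it preserves $\pi$ by Lemma \ref{local}(2). Thus $x\sim_0w$. If $x_0=y_0$, then $w$ and $y$ are points of $D(y)$ with the same image under $\pi$, so $w=y$.
\end{proof}

\subsection{The quotient space and the inductive limit}
Let $q:W\to\tY=W/{\sim_0}$ be the quotient map. If $h$ is a local symmetry, then so is $\varphi h\varphi^{-1}$, because $\pi\varphi h\varphi^{-1}=g\pi\varphi^{-1}=\pi$. There are therefore continuous maps $\tg:\tY\to\tY$ and $r:\tY\to Y$ with
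\[
\tg q=q\varphi,\qquad rq=\pi,\qquad r\tg=gr.
\]

\begin{prop}\label{quotient}
The maps $q$ and $\tg$ are surjective local homeomorphisms, $r$ is locally injective, and $\tY$ is compact and locally Hausdorff.
\end{prop}

\begin{proof}
The saturation of an open set is the union of its images under local symmetries, so $q$ is open. Since $rq=\pi$ is locally injective on $W$, it follows that $q$ is a local homeomorphism and $r$ is locally injective. Hence $\tY$ is locally Hausdorff, and $\tg q=q\varphi$ shows that $\tg$ is a surjective local homeomorphism.

As $X$ is compact, there is a finite set $F\subseteq W$ such that every point of $W$ has distance less than $\eta$ from $F$. For $y\in F$, the set $\{[x,y]:x\in X,\ d(x,y)\le\eta\}$ is a compact subset of $D(y)$, and hence of $W$. By Lemma \ref{key}, the images of these finitely many sets cover $\tY$.
\end{proof}

In particular each $q\varphi^k=\tg^kq$ is a Hausdorff resolution of $\tY$, and the groupoids $G_k(\Per)=R(q\varphi^k)$, $k\ge0$, form an increasing sequence.

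\begin{prop}\label{union}
The $G_k(\Per)$ are open topological subgroupoids of $G^s(\Per)$, and their union is $G^s(\Per)$.
\end{prop}

\begin{proof}
If $(x,y)\in G_k(\Per)$, then $\varphi^{k+n}x$ and $\varphi^{k+n}y$ agree in coordinates $0,\dots,n$, so $x\sim_sy$. Conversely, let $(x,y)\in G^s(\Per)$ and take $h$ as in \eqref{holonomy}, with $n$ so large that $d(\varphi^nx,\varphi^ny)<\eta$. Lemma \ref{key} gives $q\varphi^nh=q\varphi^n$ near $y$. In particular $(x,y)\in G_n(\Per)$.

If $(x,y)\in G_k(\Per)$, we may take $n\ge k$. Near $(x,y)$ the groupoid $G_k(\Per)$ is the graph of a map $h'$ with $h'(y)=x$ and $q\varphi^kh'=q\varphi^k$. Applying $\tg^{n-k}$ gives $q\varphi^nh'=q\varphi^nh$ near $y$. Since $q\varphi^n$ is injective near $x$, we get $h'=h$ near $y$. So $(x,y)$ has the same small neighborhoods in both groupoids.
\end{proof}

Let $A=C^*(G_0(\Per))\subseteq S$. This is a Fell algebra with spectrum $\tY$. Since $\alpha^{-k}(A)=C^*(G_k(\Per))$ and $C_0(W)\subseteq A$, Proposition \ref{union} gives
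\begin{equation}\label{stationary}
\alpha(A)\subseteq A,\qquad S=\overline{\bigcup_{k\ge0}\alpha^{-k}(A)},\qquad A\text{ contains an approximate unit for }S.
\end{equation}

\section{Dynamics on the non-Hausdorff quotient}\label{secdynamics}

We now prove the dynamical half of the main theorem.

\subsection{Expansiveness}
The following notion was introduced in \cite{DEGY} as a one-sided version of a definition of Achigar, Artigue and Monteverde \cite{AAM}.

\begin{definition}
A continuous self-map $f$ of a compact space is \emph{forward orbit expansive} if there is a finite open cover $\mathcal U$ with this property: if for every $n\ge0$ some member of $\mathcal U$ contains both $f^n(z)$ and $f^n(z')$, then $z=z'$.
\end{definition}

\begin{thm}\label{expansive}
The map $\tg$ is a forward orbit expansive, surjective local homeomorphism of the compact, locally Hausdorff space $\tY$. There is $L\in\N$ such that $\tg^L$ is constant on every fiber of $r$.
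\end{thm}

\begin{proof}
By Proposition \ref{quotient}, only expansiveness and the existence of $L$ remain. The map $r\tg^K=g^Kr$ is locally injective. So $\tY$ has a finite cover by open sets $U$ such that $g^Kr$ is injective on $U$ and $\diam r(U)\le\beta$. Suppose that $\tg^nz$ and $\tg^nz'$ lie in a common member of this cover for every $n\ge0$. Then the $g$-orbits of $r(z)$ and $r(z')$ stay within $\beta$ of each other, and Lemma \ref{merge} gives $g^Kr(z)=g^Kr(z')$. Since $z$ and $z'$ lie in a common $U$, they are equal.

Choose $L$ so that points of $X$ agreeing in coordinates $0,\dots,L$ have distance less than $\eta$. If $x,y\in W$ and $x_0=y_0$, then $\varphi^Lx$ and $\varphi^Ly$ agree in these coordinates. Lemma \ref{key} gives $\tg^Lq(x)=\tg^Lq(y)$.
\end{proof}

Since $r$ factors through the Hausdorffization of $\tY$, the map $\tg^L$ is also constant on the fibers of the Hausdorffization map.

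\subsection{The inverse limit}
As in \cite{DEGY}, the conjugacy comes from a shift equivalence in the sense of Williams \cite{Wil}.

\begin{thm}\label{conjugacy}
Suppose that $W$ is dense in $X$, as it is when $(X,\varphi)$ is irreducible, and let $L$ be as in Theorem \ref{expansive}. Then $r$ is onto, and there is a continuous map $s:Y\to\tY$ with
\[
sr=\tg^L,\qquad rs=g^L,\qquad sg=\tg s.
\]
Applied coordinatewise, $s$ is a conjugacy from $(X,\varphi)$ to the inverse limit of $(\tY,\tg)$.
\end{thm}

\begin{proof}
The map $r$ is closed, since $\tY$ is compact and $Y$ is Hausdorff. Its image $\pi(W)$ is dense, so $r$ is a surjective quotient map. Hence $\tg^L=sr$ for a continuous $s$. The other two identities hold after composing on the right with the surjection $r$, so they hold.

The maps $\hat r$ and $\hat s$ induced on the inverse limits are continuous and intertwine the shifts. Both of their composites are $L$-th powers of the shifts, which are homeomorphisms. So $\hat s$ is a bijection with continuous inverse $\varphi^{-L}\hat r$.
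\end{proof}

\begin{remark}
Density of $W$ is implicit in \cite{DEGY}, which works in the setting of \cite{DeeYas}. It cannot be dropped: if $(Y,g)$ is a disjoint union of two systems and $\Per$ lies over one of them, then $\tY$ does not see the other.
\end{remark}

\begin{corollary}
Every irreducible Smale space with totally disconnected stable sets is conjugate to the inverse limit of a forward orbit expansive, surjective local homeomorphism of a compact, locally Hausdorff space.
\end{corollary}

\begin{proof}
Such a Smale space is conjugate to a Wieler solenoid by \cite[Theorem B]{Wie}.
\end{proof}

\section{Full elements and projections}\label{secfull}

Here we reprove \cite[Theorem 4.6]{DEGY}. The possibility of a soft proof is raised in \cite[Remark 4.8]{DEGY}, along with an example of Gabe showing that a simple stationary inductive limit is not enough. The spectrum in that example is $\N$, and compactness of the spectrum is all that is missing. For simple inductive limits the next lemma is due to Tikuisis \cite[Section 3]{Tik}.

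\begin{lemma}\label{full}
Let $A\subseteq S$ be any $C^*$-algebras and $\alpha$ an automorphism of $S$ satisfying \eqref{stationary}. If $A$ has compact spectrum and $a\in A$ is full in $S$, then $\alpha^N(a)$ is full in $A$ for all large $N$.
\end{lemma}

\begin{proof}
Let $I_n$ be the ideal of $A_n=\alpha^{-n}(A)$ generated by $a$, and put $J_n=A\cap I_n$. The closure of the increasing union $\bigcup I_n$ is an ideal of $S$ containing $a$, so it equals $S$. The $*$-homomorphism $A/J_n\to A_n/I_n$ is injective and hence isometric. Thus $\dist(b,J_n)=\dist(b,I_n)\to0$ for every $b\in A$. The spectra of the $J_n$ therefore form an increasing open cover of the spectrum of $A$, and compactness gives $J_N=A$ for large $N$. Then $I_N$ contains an approximate unit for $A_N$, so $I_N=A_N$. Now apply the isomorphism $\alpha^N:A_N\to A$.
\end{proof}

The stable algebra of a mixing Smale space is simple \cite[Theorem 1.3]{PutSpi} and contains a nonzero projection, by the main result of \cite{DGY}. As in \cite{DEGY}, the latter result is quoted, and it is used only for the second assertion below.

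\begin{thm}\label{fullproj}
Let $A=C^*(G_0(\Per))$. If $(X,\varphi)$ is mixing and $0\ne a\in A$, then $\alpha^N(a)$ is full in $A$ for all large $N$. If $(X,\varphi)$ is irreducible, then $A$ contains a full projection.
\end{thm}

\begin{proof}
The spectrum $\tY$ of $A$ is compact, so the first assertion follows from Lemma \ref{full} and simplicity of $S$. In the irreducible case, Smale's decomposition theorem makes $S$ a finite direct sum of stable algebras of mixing Smale spaces, so $S$ has a full projection. It is close to, and hence equivalent to, a projection $e$ in some $\alpha^{-k}(A)$. Apply Lemma \ref{full} to $\alpha^k(e)$.
\end{proof}

\section{The Cuntz-Pimsner model}\label{seccp}

In this section $(S,A,\alpha)$ is any triple satisfying \eqref{stationary}. Equivalently, $S$ is the stationary inductive limit of an injective, non-degenerate endomorphism $\alpha$ of $A$. Let $E$ be the right Hilbert module $A$ with left action $\ell(a)\xi=\alpha(a)\xi$. Under the identification $\mathbb K(E)=A$, $\theta_{\xi,\zeta}=\xi\zeta^*$, we have $\ell=\alpha$. The representation used below is standard; see \cite{Cun} for its origin and \cite[Theorem 2.4]{MukSuz} for a recent use.

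\begin{prop}\label{cp}
There is an isomorphism $O_E\cong S\rtimes_\alpha\Z$ that is the identity on $A$ and carries the core onto $S$.
\end{prop}

\begin{proof}
Let $u$ be the unitary multiplier of $S\rtimes_\alpha\Z$ with $ubu^*=\alpha(b)$, and put $t(\xi)=u^*\xi$ for $\xi\in E$. Then
\[
t(\xi)^*t(\zeta)=\xi^*\zeta,\qquad a\,t(\xi)=t(\alpha(a)\xi),\qquad t(\xi)t(\zeta)^*=\alpha^{-1}(\xi\zeta^*).
\]
So $t$ and the inclusion of $A$ form a representation with $t^{(1)}=\alpha^{-1}$, which is therefore covariant. The dual action $u^*\mapsto zu^*$ and Theorem \ref{giut} show that $O_E\to S\rtimes_\alpha\Z$ is injective and equivariant.

Let $T=u^*A$, and write products of subspaces for closed linear spans. Since $AT=u^*\alpha(A)A=T$, we have $T^n=u^{-n}A$. The range thus contains $T^n(T^m)^*=\alpha^{-n}(A)u^{m-n}$ for all $m,n\ge1$, and these spaces span a dense subspace by \eqref{stationary}. The last claim follows by taking fixed points.
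\end{proof}

For irreducible Wieler solenoids, Theorem \ref{fullproj} and the next corollary give the unital model of \cite[Section 5]{DEGY}.

\begin{corollary}
Let $p\in A$ be a full projection, and regard $E_p=\alpha(p)Ap$ as a correspondence over $pAp$. Then $O_{E_p}$ is equivariantly isomorphic to the full unital corner $p(S\rtimes_\alpha\Z)p$, and its core is carried onto $pSp$.
\end{corollary}

\begin{proof}
Fullness gives $\mathbb K(E_p)=\alpha(p)A\alpha(p)$, so the same formulas define a covariant representation of $E_p$, with $t(E_p)=pTp$. Theorem \ref{giut} applies as before. Since $ApA=A$ and $AT=T=TA$, the range contains $pT^n(T^m)^*p$ for all $m,n\ge1$.
\end{proof}

\section{The $K$-theory of the Ruelle algebras}\label{seck}

We return to $A=C^*(G_0(\Per))=C^*(R(q))$ and prove the $K$-theoretic half of the main theorem.

\subsection{The wrong way map}
The definitions are those of \cite[Section 6]{DEGY}. The $K$-theory and $K$-homology of $\tY$ are $K^*(\tY)=K_*(A)$ and $K_*(\tY)=K^*(A)$. The class $[\tg!]\in KK_0(A,A)$ is the inclusion $C^*(R(q))\subseteq C^*(R(\tg q))$ followed by the canonical Morita equivalence from $C^*(R(\tg q))$ to $C^*(R(q))$ of Subsection \ref{subsecres}. It induces the wrong way map $\tg!$ on $K^*(\tY)$.

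\begin{lemma}\label{wrongway}
We have $[\tg!]=[E]$ in $KK_0(A,A)$.
\end{lemma}

\begin{proof}
Since $\tg q=q\varphi$, the homeomorphism $\varphi\sqcup\id$ of $W\sqcup W$ induces an isomorphism
\[
C^*(R(\tg q\sqcup q))\cong C^*(R(q\sqcup q))=M_2(A).
\]
It is $\alpha$ on the first diagonal corner and the identity on the second. So the off-diagonal corner is the right Hilbert module $A$, with $C^*(R(\tg q))$ acting on the left through $\alpha$. Restricting the left action to $A$ gives $E$.
\end{proof}

\subsection{The exact sequences}
Let $j_S:A\to R^s$ be the inclusion, and let $\partial_S\in KK_1(R^s,A)$ be the Pimsner boundary class, transported by Proposition \ref{cp}. When $(X,\varphi)$ is irreducible, their Kaminker-Putnam-Whittaker duals $j_U$ and $\partial_U$ are the maps they induce in $K$-homology, composed with the isomorphisms \eqref{duality}.

\begin{thm}\label{sixterm}
For every Wieler solenoid there is an exact sequence
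\[
\begin{CD}
K^0(\tY) @>{1-\tg!}>> K^0(\tY) @>{j_S}>> K_0(R^s)\\
@A{\partial_S}AA @. @VV{\partial_S}V\\
K_1(R^s) @<{j_S}<< K^1(\tY) @<{1-\tg!}<< K^1(\tY).
\end{CD}
\]
If the solenoid is irreducible, so that \eqref{duality} is available, there is also an exact sequence
\[
\begin{CD}
K_0(\tY) @>{1-[\tg!]\otimes\,\cdot}>> K_0(\tY) @>{\partial_U}>> K_0(R^u)\\
@A{j_U}AA @. @VV{j_U}V\\
K_1(R^u) @<{\partial_U}<< K_1(\tY) @<{1-[\tg!]\otimes\,\cdot}<< K_1(\tY).
\end{CD}
\]
\end{thm}

\begin{proof}
The algebra $A$ is separable and nuclear. The module $E=A$ is full and countably generated, and its left action $\alpha:A\to A=\mathbb K(E)$ is injective. So Theorem \ref{pimsner} applies. In both of its sequences, substitute $O_E=R^s$ by Proposition \ref{cp} and $[E]=[\tg!]$ by Lemma \ref{wrongway}. In the second, also replace $K^{i+1}(R^s)$ with $K_i(R^u)$ by \eqref{duality}.
\end{proof}

\end{document}
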